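\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbin{\square}}

\title{Spectral Tur\'an numbers of Cartesian products at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
{\bf ABSTRACT}
\end{center}

Xu, Gao and Chang proved that $ex(n,H)=O(n^{1+c})$ implies $spex(n,H)=O(n^{c})$ when $c>\frac12$. At the critical value $c=\frac12$ their regularization method breaks down. We determine the order of both functions for a large class of graphs at this exponent. For all $\Delta,t\ge2$ there is an $\varepsilon>0$ such that every graph $F$ with at least one edge, maximum degree at most $\Delta$ and $ex(n,F)=O(n^{1+\varepsilon})$ satisfies
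\[
spex(n,F\bx P_t)=\Theta(n^{1/2})\qquad\text{and}\qquad ex(n,F\bx P_t)=\Theta(n^{3/2}).
\]
The second statement is new as well: it extends the theorems on grids and on long prisms to cylindrical grids of large circumference, and to products of a path with any bipartite planar graph of bounded degree and large girth. We also prove the spectral bound for every product of two trees, show that the general critical case is equivalent to a case of a conjecture of F\"uredi and K\"undgen, and answer a question of Xu, Gao and Chang in the negative.

\section{Introduction}

Graphs in this paper are finite and simple, and logarithms are natural. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\lambda(G)$ for the largest eigenvalue of its adjacency matrix $A(G)$. Let $d(G)$ be the average degree of $G$ and let $d_2(G)$ be the quadratic mean of its degrees. Applying $A(G)$ to the all-ones vector shows that
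\begin{equation}\label{eq-basic}
d(G)\le d_2(G)\le\lambda(G).
\end{equation}
For a family $\mathcal H$ of graphs, let $ex(n,\mathcal H)$, $ex_2(n,\mathcal H)$ and $spex(n,\mathcal H)$ be the maxima of $e(G)$, $\sum_v d(v)^2$ and $\lambda(G)$ over all $n$-vertex graphs $G$ containing no member of $\mathcal H$.

A graph is \emph{$K$-almost regular} if its largest degree is at most $K$ times its smallest. Erd\H{o}s and Simonovits \cite{ES} found dense almost regular subgraphs in graphs with many edges. Xu, Gao and Chang \cite{XGC} did the same in graphs of large spectral radius, and deduced the following.

\begin{theorem}[Xu, Gao and Chang \cite{XGC}]\label{thm-xgc}
For $\frac12<c\le1$, the bounds $ex(n,\mathcal H)=O(n^{1+c})$ and $spex(n,\mathcal H)=O(n^c)$ are equivalent.
\end{theorem}

Stars show that this fails for $c<\frac12$. The value $c=\frac12$ is therefore critical, and it is the exponent of many of the best known bipartite graphs. Cai, Zeng and Zhang \cite{CZZ} showed that a graph whose $m$-vertex subgraphs have at most $Dm^{3/2}$ edges, for every $m$, can have spectral radius of order $D\sqrt{n\log n}$, and no more. So passing to a dense subgraph loses an unbounded factor. The loss disappears if density is measured by $d_2$.

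\begin{theorem}\label{thm-l2}
Every $n$-vertex graph $G$ has an induced subgraph $G'$, say on $m$ vertices, with $d_2(G')\ge\frac12\lambda(G)\sqrt{m/n}$. Hence, for every nondecreasing function $g\ge1$ and every family $\mathcal H$,
\[
spex(n,\mathcal H)=O\big(g(n)\sqrt n\big)\quad\text{if and only if}\quad ex_2(n,\mathcal H)=O\big(g(n)^2n^2\big).
\]
\end{theorem}

It is asked in \cite{XGC} whether $\lambda(G)\ge\sqrt n\log n$ forces a large almost regular subgraph on $m$ vertices with average degree $\Omega(\sqrt m\log m)$. (The question is printed with the number of edges, but its context requires the average degree.) The answer is no, even without regularity. The next statement adapts the phenomenon found in \cite{CZZ} to this question.

\begin{prop}\label{prop-ex}
For large $n$ there is an $n$-vertex graph with $\lambda\ge\sqrt n\log n$ in which every subgraph on $m\ge2$ vertices has average degree $O(\sqrt{m\log m})$.
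\end{prop}

By Theorem \ref{thm-l2}, the case $c=\frac12$ of Theorem \ref{thm-xgc} for a single graph $H$ says exactly that $ex(n,H)=O(n^{3/2})$ implies $ex_2(n,H)=O(n^2)$. This is a case of a conjecture of F\"uredi and K\"undgen \cite{FK}. Gao, Liu, Ma and Pikhurko \cite{GLMP} verified it when all degrees on one side of $H$ are at most two. We do not settle it for every $H$. Our main result proves it for a large class in which the bound on $ex(n,H)$ was not known either.

Deciding which graphs satisfy $ex(n,H)=O(n^{3/2})$ is an old problem. Erd\H{o}s conjectured that they are the $2$-degenerate bipartite graphs. Janzer \cite{Janzer} disproved one direction, and the other was disproved in \cite{OpenAI}. Much of the positive progress concerns Cartesian products. In $F\bx F'$ the vertex set is $V(F)\times V(F')$, and two pairs are adjacent if they agree in one coordinate and are adjacent in the other. Let $P_t$ be the path on $t$ vertices. Brada\v{c}, Janzer, Sudakov and Tomon \cite{BJST} proved that $ex(n,T\bx P_t)=O(n^{3/2})$ for every tree $T$. Gao, Janzer, Liu and Xu \cite{GJLX} proved the same bound for the prisms $C_{2k}\bx P_2$ with $k\ge4$. Wang and Yang \cite{WY} proved it for a class of $2$-degenerate graphs containing all products of two trees.

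We allow the first factor to be any sufficiently sparse bipartite graph of bounded degree. Put
\[
\beta(F)=\max\left\{\frac{e(F')-v(F')+1}{e(F')}:\ F'\subseteq F,\ e(F')\ge1\right\}.
\]

\begin{theorem}\label{thm-main}
For all integers $\Delta,t\ge2$ there is an $\varepsilon>0$ with the following property. Let $F$ be a bipartite graph with at least one edge, maximum degree at most $\Delta$ and $\beta(F)\le\varepsilon$, and let $H=F\bx P_t$. Then $spex(n,H)<6v(H)\sqrt n$ for all large $n$. Consequently,
\[
spex(n,H)=\Theta(n^{1/2}),\qquad ex(n,H)=\Theta(n^{3/2}),\qquad ex_2(n,H)=\Theta(n^2).
\]
\end{theorem}

\begin{corollary}\label{cor}
For all $\Delta,t\ge2$ there are $\varepsilon>0$ and $\ell$ such that the conclusions of Theorem \ref{thm-main} hold for every bipartite graph $F$, with at least one edge and maximum degree at most $\Delta$, of one of the following kinds:
\begin{enumerate}
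\item[(i)] $ex(n,F)=O(n^{1+\varepsilon})$;
\item[(ii)] $F$ arises from a graph by replacing each edge with a path of length at least $\ell$;
\item[(iii)] $F$ is planar and has girth at least $\ell$.
\end{enumerate}
\end{corollary}

To our knowledge, the bound on $ex(n,H)$ is new already for the cylindrical grids $C_{2k}\bx P_t$ with $t\ge3$ and $k\ge k_0(t)$. These graphs have minimum degree three and average degree $4-2/t$.

A sparsity hypothesis depending on $t$ is necessary. The standard deletion argument (see \cite{FS}) gives, for every graph $J$ with at least two edges,
\begin{equation}\label{eq-del}
ex(n,J)=\Omega\Big(n^{1+\frac{e(J)-v(J)+1}{e(J)-1}}\Big).
\end{equation}
The exponent exceeds $\frac32$ when $J$ has average degree at least four. This happens for $J=F'\bx P_t$ as soon as $d(F')\ge2+2/t$. It also happens for a product of two cycles, so one factor has to be a forest.

When both factors are trees, no restriction on degrees is needed. The following is the spectral form of the theorem of Wang and Yang.

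\begin{theorem}\label{thm-trees}
Let $S$ and $T$ be trees with at least one edge each, and let $h=v(S)v(T)$. Then $spex(n,S\bx T)\le\sqrt{\binom h2n}$ for every $n$.
\end{theorem}

To prove Theorem \ref{thm-main}, we do not regularize the host graph. We build a random ladder $P_2\bx P_t$ along the maximal entropy random walk of Parry \cite{Parry}, using the conditional resampling of Wang and Yang \cite{WY}. We then show that in an $H$-free graph each rail of this ladder is spread over polynomially many choices given the other rail. This step develops the asymmetric dependent random choice argument for prisms in \cite{GJLX}. The result is an auxiliary graph on $t$-vertex paths with polynomial average degree, in which we find a copy of $F$ made of disjoint paths. Auxiliary graphs with such conflicts were used by Janzer \cite{Janzer}, and dense expanding subgraphs were used for related problems on subdivisions in \cite{JMY,Tomon}. We combine these ideas with the two-sided dependent random choice of Alon, Krivelevich and Sudakov \cite{AKS}.

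Section 2 contains the proofs of Theorem \ref{thm-l2}, Proposition \ref{prop-ex}, Theorem \ref{thm-trees} and Theorem \ref{thm-main}, in this order. Section 3 discusses what remains open.

\section{Proofs of main results}

Throughout, $G$ has $n$ vertices, $\lambda=\lambda(G)>0$, and $\x$ is a nonnegative unit eigenvector for $\lambda$. Thus $\|\x\|_1\le\sqrt n$. We write $N(v)$ for the neighbourhood of $v$ in $G$ and put $c(u,v)=|N(u)\cap N(v)|$, allowing $u=v$. The number of edges with one end in $S$ and the other in $T$ is $e(S,T)$.

\subsection{Proof of Theorem \ref{thm-l2}}

Number the vertices so that $\x_1\ge\dots\ge\x_n$, and let $S_\tau=\{i:\x_i>\tau\}$. Write $d_S(i)=|N(i)\cap S|$, and let $\gamma$ be the maximum of $|S|^{-1}(\sum_{i\in S}d_S(i)^2)^{1/2}$ over nonempty sets $S$. For $i<j$, both $i$ and $j$ lie in $S_\tau$ exactly when $\tau<\x_j$. By the Cauchy--Schwarz inequality,
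\[
\lambda=2\sum_{ij\in E(G),\,i<j}\x_i\x_j
\le2\int_0^\infty\sum_{i\in S_\tau}\x_id_{S_\tau}(i)\,d\tau
\le2\gamma\int_0^\infty|S_\tau|\,d\tau=2\gamma\|\x\|_1\le2\gamma\sqrt n .
\]
A set attaining $\gamma$ induces the required subgraph. If $ex_2(m,\mathcal H)\le Cg(m)^2m^2$ for all $m$, then every $\mathcal H$-free graph on $n$ vertices has $\gamma\le\sqrt Cg(n)$. This proves one implication, and \eqref{eq-basic} gives the other. \qed

\subsection{Proof of Proposition \ref{prop-ex}}

Put $g=5\sqrt{\log n}$. Take a set $B$ of size $\lfloor n/2\rfloor$ and, for each integer $i$ with $\sqrt n\le4^i\le n/4$, a set $A_i$ of size $4^i$. Add isolated vertices to reach order $n$. Join each vertex of $A_i$ to each vertex of $B$ independently with probability $p_i=g2^{-i}$.

With probability $1-o(1)$, all degrees in $A_i$ are at least $\frac25p_in$, for every $i$. Each $A_i$ then contributes at least $4n^2\log n$ to $\sum_vd(v)^2$. There are at least $\frac13\log n$ indices $i$, so \eqref{eq-basic} gives $\lambda\ge\sqrt n\log n$.

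The expected number of edges in a fixed $m$-set is at most $m\sum_i\min(m,4^i)p_i\le4gm^{3/2}$. If $m\ge n^{1/10}$, Chernoff's bound shows that the set spans more than $24gm^{3/2}$ edges with probability at most $2^{-24gm^{3/2}}\le n^{-2m}$. In this range $g=O(\sqrt{\log m})$. If $m<n^{1/10}$, the set spans at least $60m$ edges with probability at most $(m^2gn^{-1/4})^{60m}\le n^{-2m}$. A union bound over all sets finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm-trees}}

The support of $\x$ is a union of components of $G$. On it, consider the Markov chain with transition probabilities $P(u,v)=\x_v/(\lambda\x_u)$ for $uv\in E(G)$. It is reversible, with stationary distribution $(\x_v^2)$. We call a stationary trajectory $(W_1,\dots,W_s)$ a \emph{Perron walk}. It equals a given walk $(v_1,\dots,v_s)$ of $G$ with probability
\begin{equation}\label{eq-walk}
\x_{v_1}\x_{v_s}/\lambda^{s-1}.
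\end{equation}
Subwalks and reversals of Perron walks are Perron walks. Put $\rho=n/\lambda^2$.

\begin{lemma}\label{lem-walk}
Let $(W_1,\dots,W_s)$ be a Perron walk.
\begin{enumerate}
\item[(i)] For $1<i<s$, replacing $W_i$ by a fresh uniformly random element of $N(W_{i-1})\cap N(W_{i+1})$ gives a Perron walk.
\item[(ii)] For $1<i<s$, we have $\mathbb E[1/c(W_{i-1},W_{i+1})]\le\rho$.
\item[(iii)] For $i<j$, we have $\mathbb P(W_i=W_j)\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-walk}, an inner vertex $W_i$ is uniform on $N(W_{i-1})\cap N(W_{i+1})$ given all other vertices. This proves (i). The pair $(W_{i-1},W_{i+1})$ equals $(u,v)$ with probability $c(u,v)\x_u\x_v/\lambda^2$, so the expectation in (ii) is at most $\|\x\|_1^2/\lambda^2\le\rho$. For (iii), extend the walk so that $W_j$ is an inner vertex, condition on all other vertices, and apply (ii).
\end{proof}

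Suppose that $\binom h2\rho<1$. Root $S$ and $T$ at $s_0$ and $u_0$, and denote parents by $s^-$ and $u^-$. We define a random homomorphism $\phi:S\bx T\to G$ as in \cite{WY}, with the Perron walk in place of the simple random walk.

The vertices $(s,u)$ with $s=s_0$ or $u=u_0$ span a tree $R$. Choose $\phi(s_0,u_0)$ from the stationary distribution and extend $\phi$ along $R$ by independent steps of the chain. By reversibility, every path of $R$ is mapped to a Perron walk. Treat the other vertices in order of distance from $(s_0,u_0)$, choosing $\phi(s,u)$ uniformly among the common neighbours of $\phi(s^-,u)$ and $\phi(s,u^-)$.

Fix $(s,u)\notin R$ and consider the grid formed by the paths from $s_0$ to $s$ and from $u_0$ to $u$. The law of $\phi$ on this grid is unchanged if we generate it row by row. Start from the path in $R$ joining $(s_0,u)$ to $(s,u_0)$. Each new vertex replaces an inner vertex of the current path, as in Lemma \ref{lem-walk}(i). Looking at the last replacement, we see that $(\phi(s^-,u),\phi(s^-,u^-),\phi(s,u^-))$ is a Perron walk.

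By Lemma \ref{lem-walk}(ii), $\phi(s,u)$ equals the image of any given earlier vertex with probability at most $\rho$. By (iii), the same bound holds for two vertices of $R$. Hence $\phi$ is injective with positive probability. \qed

\subsection{Proof of Theorem \ref{thm-main}}

A \emph{$t$-labelled graph} is a bipartite graph in which each vertex carries a label, a $t$-element subset of some ground set, such that the neighbours of any one vertex have pairwise disjoint labels. Subgraphs of $t$-labelled graphs are $t$-labelled. We first construct such a graph from $G$, and then embed $F$ in it.

\begin{lemma}\label{lem-lop}
Let $H$ be a bipartite graph with $h$ vertices, maximum degree at most $D$ and no isolated vertices. Let $G$ be $H$-free. For $Z\subseteq V(G)$, put $W(Z)=\{w:|N(w)\cap Z|\ge h\}$. Then $|W(Z)|\le(h+1)|Z|^D$.
\end{lemma}

\begin{proof}
For each $w\in W(Z)\setminus Z$, fix an $h$-set $S_w\subseteq N(w)\cap Z$. Call a nonempty subset of $Z$ of size at most $D$ \emph{light} if it lies in $S_w$ for fewer than $h$ vertices $w$. There are at most $|Z|^D$ light sets, so at most $h|Z|^D$ of the sets $S_w$ contain one. If some $S_w$ contained none, we could place one colour class of $H$ in $S_w$ and the other greedily in $W(Z)\setminus Z$. Therefore $|W(Z)|\le h|Z|^D+|Z|$.
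\end{proof}

\begin{lemma}\label{lem-aux}
Let $H$, $h$ and $D$ be as in Lemma \ref{lem-lop}, let $2\le t\le h$, and put $\eta=(2D)^{1-t}/(2D+2)$. Suppose that $n$ is large, $G$ is $H$-free and $\lambda\ge6h\sqrt n$. Then there is a $t$-labelled graph with at most $4n^t$ vertices and at least $n^{t+\eta}/(4t^2)$ edges, whose labels are ordered $t$-vertex paths of $G$, such that the $j$th vertices of adjacent labels are adjacent in $G$ for every $j$.
\end{lemma}

\begin{proof}
Take a Perron walk $(Y_1,X_1,\dots,X_t)$. For $j=2,\dots,t$, choose $Y_j$ uniformly from $N(Y_{j-1})\cap N(X_j)$. By Lemma \ref{lem-walk}(i), each sequence $(Y_1,\dots,Y_j,X_j,\dots,X_t)$ is a Perron walk. In particular, $X=(X_1,\dots,X_t)$ and $Y=(Y_1,\dots,Y_t)$ have the same law $\mu$, and $(Y_{j-1},X_{j-1},X_j)$ is a Perron walk.

The pair $(X,Y)$ is a homomorphic image of $P_2\bx P_t$, and any given image has probability
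\[
\frac{\x_{Y_1}\x_{X_t}}{\lambda^t}\prod_{j=2}^t\frac1{c(Y_{j-1},X_j)}.
\]
This expression is unchanged by the half-turn $(X_j,Y_j)_j\mapsto(Y_{t+1-j},X_{t+1-j})_j$ of the ladder.

Put $\eta_j=(2D)^{1-j}/(2D+2)$ and
\[
Z_j=Z_j(X)=\{y:\mathbb P(Y_j=y\mid X)>n^{-\eta_j}\}.
\]
Then $|Z_j|\le n^{\eta_j}$.

\begin{claim}\label{cl-first}
$\mathbb P(Y_1\in Z_1)\le(2h+2)\rho$.
\end{claim}

We have $\mathbb P(\x_{X_1}<1/\lambda)\le\rho$. If $\x_{X_1}\ge1/\lambda$, then $P(X_1,Y_1)\le\x_{Y_1}$. In that case $Y_1\in Z_1$ implies that $Y_1$ lies in the fixed set $Z=\{v:\x_v>n^{-\eta_1}\}$. Note that $|Z|^{D+1}\le n^{2\eta_1(D+1)}=n$. The eigenvalue equation and the Cauchy--Schwarz inequality give $\lambda^2\x_v^2\le d(v)$. By Lemma \ref{lem-lop},
\[
\lambda^2\,\mathbb P(Y_1\in Z)\le\sum_{v\in Z}d(v)=\sum_w|N(w)\cap Z|\le hn+|Z||W(Z)|\le(2h+1)n.
\]
This proves Claim \ref{cl-first}.

\begin{claim}\label{cl-next}
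For $2\le j\le t$, we have $\mathbb P(Y_{j-1}\notin Z_{j-1},\ Y_j\in Z_j)\le h\rho+o(1)$.
\end{claim}

The set $W(Z_j)$ is determined by $X$. By Lemma \ref{lem-lop},
\[
\mathbb P\big(Y_{j-1}\in W(Z_j)\setminus Z_{j-1}\mid X\big)\le(h+1)n^{D\eta_j-\eta_{j-1}}=(h+1)n^{-\eta_{j-1}/2}.
\]
Given $X$ and a value $Y_{j-1}\notin W(Z_j)$, the probability that $Y_j\in Z_j$ is at most $h/c(Y_{j-1},X_j)$. The expectation of this quantity is at most $h\rho$ by Lemma \ref{lem-walk}(ii). This proves Claim \ref{cl-next}.

\medskip
Let $\mathcal A$ be the event that $X$ has distinct entries and $Y_j\notin Z_j$ for all $j$. By the two claims and Lemma \ref{lem-walk}(iii), it fails with probability at most $4h^2\rho+o(1)\le\frac19+o(1)$. Let $\cE$ be the intersection of $\mathcal A$ with its image under the half-turn. Then $\mathbb P(\cE)\ge\frac12$, and on $\cE$ both $X$ and $Y$ are paths. Since $\eta_j\ge\eta$, every vertex $z$ of $G$ satisfies
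\begin{equation}\label{eq-spread}
\mathbb P(\cE,\ z\in Y\mid X)\le tn^{-\eta},\qquad
\mathbb P(\cE,\ z\in X\mid Y)\le tn^{-\eta}.
\end{equation}

For each ordered $t$-vertex path $p$ of $G$, create $\lceil n^t\mu(p)\rceil$ left vertices and equally many right vertices with label $p$. This creates at most $4n^t$ vertices. Call a left--right pair \emph{admissible} if the $j$th vertices of its two labels are adjacent for every $j$. Let $\cG$ be a maximal set of admissible pairs that forms a $t$-labelled graph.

On $\cE$, choose a uniformly random left vertex $a$ with label $X$ and a uniformly random right vertex $b$ with label $Y$. The pair $ab$ is admissible. By maximality, either the label of $b$ meets the label of a $\cG$-neighbour of $a$, or the same holds with $a$ and $b$ exchanged. This includes the case $ab\in\cG$.

Fix a vertex $v$ of $\cG$ and a vertex $z$ of $G$. By \eqref{eq-spread}, the probability that $\cE$ holds, $v$ is chosen, and the other chosen label contains $z$ is at most $tn^{-\eta-t}$. The labels of the neighbours of $v$ cover $t\,d_{\cG}(v)$ vertices of $G$. Summing over $v$ gives $\frac12\le2e(\cG)t^2n^{-\eta-t}$, as required.
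\end{proof}

The next lemma finds a subgraph on which the simple random walk nearly mixes in a bounded number of steps.

\begin{lemma}\label{lem-mix}
For all $\alpha,\delta\in(0,1)$ there are $K$ and $m$ such that the following holds for large $N_0$. Let $\cG$ be a bipartite graph with at most $N_0$ vertices and at least $N_0^{1+2\alpha}$ edges. Then there are $N\ge N_0^\alpha$, $d\ge N^{2\alpha}$ and a nonempty subgraph $\cG'$ with at most $N$ vertices and all degrees in $[d/4,Kd]$, whose simple random walk $Q$ satisfies
\[
Q^k(a,b)\le N^{\delta-1}\qquad\text{for all vertices $a,b$ and all }k\ge m.
\]
\end{lemma}

\begin{proof}
Choose a subgraph $\cG_1$ maximizing $e(\cG_1)/v(\cG_1)^{1+\alpha}$, and say it has $N$ vertices and $dN$ edges. Then $d\ge N_0^\alpha N^\alpha\ge N^{2\alpha}$ and $N\ge d\ge N_0^\alpha$. Every $r$-set spans at most $dr(r/N)^\alpha$ edges of $\cG_1$. If $1\le|S|\le|T|$, cut $T$ into at most $2|T|/|S|$ pieces of size at most $|S|$ to obtain
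\begin{equation}\label{eq-ST}
e(S,T)\le8d|T|(|S|/N)^\alpha.
\end{equation}
Put $K=2\cdot16^{1/\alpha}$. At most $2N/K$ vertices have degree above $Kd$, and by \eqref{eq-ST} they meet at most $dN/2$ edges. Delete them. Then repeatedly delete vertices of degree below $d/4$, which removes fewer than $dN/4$ edges. Let $\cG'$ be the nonempty graph that remains.

In this proof, $d(a)$ denotes degree in $\cG'$. Let $B$ be the symmetric matrix with entry $(d(a)d(b))^{-1/2}$ on each edge $ab$ and zero elsewhere. Then $\|B\|\le1$ and $B^k(a,b)=\sqrt{d(a)/d(b)}\,Q^k(a,b)$. Fix $a$ and put $f_i=B^i(a,\cdot)$. This vector is nonnegative, is supported on one side of $\cG'$, and has $\|f_i\|_1\le2\sqrt K$.

Put $\tau=N^{\delta/2-1}$ and $S=\{b:f_i(b)>\tau\}$. The part of $f_i$ outside $S$ has Euclidean norm $O(\sqrt\tau)$. Also $|S|=O(N^{1-\delta/2})$, so
\[
\sigma:=8d(|S|/N)^\alpha=O(dN^{-\alpha\delta/2}).
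\]
By \eqref{eq-ST}, every nonempty subgraph of the graph between $S$ and the opposite side has a vertex of degree at most $\sigma$.

As in \cite{Hayes}, delete such vertices one at a time and assign each edge to the end that is deleted first. This writes the biadjacency matrix of that graph as a sum of two $0$--$1$ matrices. One has row sums at most $\sigma$ and the other has column sums at most $\sigma$. In both, all row and column sums are at most $Kd$. Each therefore has operator norm at most $\sqrt{\sigma Kd}=O(dN^{-\alpha\delta/4})$. The entries of $B$ are at most $4/d$, so for large $N$,
\[
\|f_{i+1}\|_2\le O(\sqrt\tau)+N^{-\alpha\delta/5}\|f_i\|_2.
\]
It follows that $\|f_i\|_2=O(\sqrt\tau)$ for all $i\ge m_0=\lceil3/(\alpha\delta)\rceil$, uniformly in $a$ and $i$. For $k\ge m=2m_0$, the Cauchy--Schwarz inequality gives
\[
B^k(a,b)=\langle B^{m_0}(a,\cdot),B^{k-m_0}(b,\cdot)\rangle=O(\tau).
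\]
Hence $Q^k(a,b)=O(\tau)\le N^{\delta-1}$.
\end{proof}

We now find a set in which \emph{every} two vertices can be joined by long paths. The paths stay inside the set, so their inner vertices can serve as endpoints later.

\begin{lemma}\label{lem-conn}
For every $\alpha\in(0,1)$ there is an $\ell$ such that the following holds for all $t$ and $L$ and all sufficiently large $N_0$. Let $\cG$ be a $t$-labelled graph with at most $N_0$ vertices and at least $N_0^{1+2\alpha}$ edges. Then there is a vertex set $\cU$ meeting both sides of $\cG$ such that, for every set $Z$ of at most $L$ ground elements:
\begin{enumerate}
\item[(a)] every vertex of $\cU$ has a neighbour in $\cU$ whose label avoids $Z$;
\item[(b)] if $a,b\in\cU$, $\ell\le k\le L$, and $k$ is even exactly when $a$ and $b$ are on the same side, then there is a walk of length $k$ from $a$ to $b$ in $\cU$ whose inner vertices have pairwise disjoint labels avoiding $Z$.
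\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\alpha/2$, $s=\lceil3/\theta\rceil$ and $\delta=1/(4s^2)$, so that $2\delta\le\theta$. Apply Lemma \ref{lem-mix} and work in $\cG'$. Put $M=2m+1$ and $\ell=(M+3)^2$. Implied constants may depend on $\alpha,t,L$.

We use two facts repeatedly. First, $Q^k(a,b)\le4KQ^k(b,a)$ by reversibility. Second, a set $Z'$ of ground elements meets the labels of at most $|Z'|$ neighbours of any vertex. Hence
\begin{equation}\label{eq-avoid}
\text{a step of $Q$, from any vertex, reaches a label meeting $Z'$ with probability at most $4|Z'|/d$.}
\end{equation}

\medskip
\noindent\textbf{Step 1: a well connected core.}
Define a graph $\Gamma$ by joining $a$ and $b$ if $Q^k(a,b)$ and $Q^k(b,a)$ are at least $N^{-1-2\delta}$ for both $k=M$ and $k=M+2$. Since $M$ is odd, $\Gamma$ joins only opposite sides. The eigenvalues of $Q$ are real and include $1$, so
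\[
\sum_{a,b}Q^M(a,b)Q^{M+2}(b,a)=\operatorname{tr}Q^{2M+2}\ge1.
\]
Each term is at most $N^{2\delta-2}$, and the pairs not joined in $\Gamma$ contribute $O(N^{-\delta})$ in total. Thus at least $N^{2-3\delta}$ ordered pairs are joined.

Write $\Gamma(\cdot)$ for the common neighbourhood in $\Gamma$. By convexity, there are at least $N^{2s-3\delta s^2}=N^{2s-3/4}$ pairs $(\mathbf a,\mathbf b)$ of $s$-tuples in which every entry of $\mathbf a$ is joined to every entry of $\mathbf b$. Call such a pair \emph{bad} if some $u,u'\in\Gamma(\mathbf b)$, possibly equal, satisfy $|\Gamma(\mathbf a,u,u')|<N^{1-\theta}$, or if the same holds with $\mathbf a$ and $\mathbf b$ exchanged. In the first case the entries of $\mathbf b$ lie in $\Gamma(\mathbf a,u,u')$. So the number of bad pairs is at most $2N^{s+2}N^{(1-\theta)s}\le2N^{2s-1}$.

Take a pair that is not bad, and put $U_0=\Gamma(\mathbf a)\cup\Gamma(\mathbf b)$. This set meets both sides, and
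\begin{equation}\label{eq-core}
\text{any $u,u'\in U_0$ on the same side have at least $N^{1-\theta}$ common $\Gamma$-neighbours in $U_0$.}
\end{equation}

\medskip
\noindent\textbf{Step 2: the set $\cU$.}
For $1\le i\le M+2$, put
\[
U_i=\{y:Q^i(y,U_0)\ge2^iN^{-3\theta}\},\qquad\text{and let}\qquad\cU=U_0\cup U_1\cup\dots\cup U_{M+2}.
\]
We have $Q^i(y,U_0)\le Q(y,U_{i-1})+2^{i-1}N^{-3\theta}$. So every $y\in U_i$ with $i\ge1$ has at least $dN^{-3\theta}/4\ge N^{\alpha/2}/4$ neighbours in $U_{i-1}$. One of them has a label avoiding any given bounded set. By \eqref{eq-core}, each $u\in U_0$ satisfies $Q^M(u,U_0)\ge N^{-\theta-2\delta}\ge N^{-2\theta}$, and hence $U_0\subseteq U_M$. This proves (a).

\medskip
\noindent\textbf{Step 3: links.}
Let $u\in U_0$, let $j\in\{M,M+2\}$, and let $Y\subseteq\Gamma(u)\cap U_0$ have size at least $N^{1-\theta}$. Choose $w\in Y$ uniformly, and then choose a $Q$-walk $(w_0,\dots,w_j)$ from $w_0=u$ conditioned on $w_j=w$. We call this random walk a \emph{link}. Each walk has probability at most $N^{\theta+2\delta}\le N^{2\theta}$ times its probability under the unconditioned $Q$-walk from $u$.

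Let $Z'$ be a set of $O(1)$ ground elements. For the unconditioned walk, \eqref{eq-avoid} shows that the labels of $w_1,\dots,w_j$ are pairwise disjoint and avoid $Z'$, except with probability $O(1/d)=O(N^{-4\theta})$. By the definition of $U_{j-i}$, the probability that $w_j\in U_0$ but $w_i\notin U_{j-i}$ is $O(N^{-3\theta})$. Consequently, with probability $1-o(1)$, a link stays in $\cU$ and the labels of $w_1,\dots,w_j$ are pairwise disjoint and avoid $Z'$.

\medskip
\noindent\textbf{Step 4: proof of (b).}
We build the walk in pieces. Each new label is required to avoid $Z$ and all labels used so far. By Step 2, we can walk within $\cU$ from $a$ and from $b$ to vertices of $U_0$, in at most $M+2$ steps each. Let $u'$ be the vertex reached from $b$.

The remaining length is more than $M(M+2)$. As $M$ and $M+2$ are coprime, it is a sum of at least two terms from $\{M,M+2\}$. Use Step 3 to extend the walk from $a$ by one link for each term except the last two. Let $u\in U_0$ be the vertex reached. The last two terms $j,j'$ have even sum, so $u$ and $u'$ are on the same side.

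Choose $w$ uniformly from $\Gamma(u,u')\cap U_0$. Given $w$, choose independently a $Q$-walk of length $j$ from $u$ and a $Q$-walk of length $j'$ from $u'$, both conditioned to end at $w$. By \eqref{eq-core}, each of them is a link, so Step 3 applies to each.

It remains to keep their inner labels apart. Condition on the first link. For $0<i<j'$, the $i$th vertex of the second link equals $y$ with probability
\[
\frac{Q^i(u',y)\,Q^{j'-i}(y,w)}{Q^{j'}(u',w)}\le4KN^{3\delta}\big(Q^i(u',y)+Q^{j'-i}(w,y)\big),
\]
because one of $i$ and $j'-i$ is at least $m$. By \eqref{eq-avoid}, its label meets a label of the first link with probability $O(N^{3\delta}/d)=o(1)$. So with positive probability the two links complete the required walk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $D=\Delta+2$, take $\eta$ from Lemma \ref{lem-aux}, and put $\alpha=\eta/(4t)$. Take $\ell$ from Lemma \ref{lem-conn} and set $\varepsilon=1/(3\ell)$. These numbers depend only on $\Delta$ and $t$.

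A \emph{thread} in a graph is a path, or a cycle with one vertex regarded as both of its ends, whose other vertices all have degree two. We claim that every nonempty subgraph of $F$ has a vertex of degree at most one or a thread of length at least $\ell$. Otherwise, take a component $F'$ of a counterexample. If $F'$ is a cycle, then $\beta(F)\ge1/e(F')>1/\ell$. If not, suppress its vertices of degree two. This gives a multigraph of minimum degree at least three, with $v_0$ vertices and $e_0$ edges, and
\[
e(F')-v(F')=e_0-v_0\ge e_0/3>e(F')/(3\ell).
\]
Both cases contradict $\beta(F)\le\varepsilon$, which proves the claim.

The graph $H=F\bx P_t$ is bipartite, has maximum degree at most $D$, and has no isolated vertices. Let $h=v(H)$. Suppose that $n$ is large and that $G$ is an $H$-free graph with $\lambda\ge6h\sqrt n$. Let $\cG$ be given by Lemma \ref{lem-aux}. With $N_0=4n^t$, it has at least $N_0^{1+2\alpha}$ edges. Apply Lemma \ref{lem-conn} with $L=h$ to obtain $\cU$.

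Match the two colour classes of $F$ with the two sides of $\cG$. We show by induction on $v(F')$ that every subgraph $F'$ of $F$ embeds in $\cU$, respecting sides, with pairwise disjoint labels. By the claim, we can delete from $F'$ a vertex of degree at most one, or the inner vertices of a thread of length at least $\ell$. Embed what remains, and let $Z$ be the union of the labels used, so that $|Z|\le h$. A deleted vertex is restored by (a). If it is isolated, apply (a) to any vertex of $\cU$ on the opposite side. A deleted thread is restored by (b), whose parity condition holds because the embedding respects sides.

Now embed $F$ itself, and send $(v,j)\in V(F\bx P_t)$ to the $j$th vertex of the label of the image of $v$. By Lemma \ref{lem-aux}, this is a copy of $H$ in $G$, a contradiction. Hence $spex(n,H)<6h\sqrt n$.

The other two upper bounds follow from \eqref{eq-basic}. Since $H$ contains $C_4$, we have $ex(n,H)\ge ex(n,C_4)=\Omega(n^{3/2})$; see \cite{FS}. The other two lower bounds again follow from \eqref{eq-basic}.
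\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\varepsilon$ from Theorem \ref{thm-main} and an integer $\ell\ge\max(3,2/\varepsilon)$. We check that $\beta(F)\le\varepsilon$. In case (i), apply \eqref{eq-del} to the subgraphs of $F$. In case (ii), a subgraph $F'$ contains at most $e(F')/\ell$ of the replacing paths in full, and deleting one edge from each leaves a forest. Hence $\beta(F)\le1/\ell$. In case (iii), Euler's formula gives $e(F')\le\frac{\ell}{\ell-2}(v(F')-2)$ for every subgraph $F'$ containing a cycle. Hence $\beta(F)\le2/\ell$.
\end{proof}

\section{Concluding Remark}

It remains open whether $ex(n,H)=O(n^{3/2})$ implies $spex(n,H)=O(\sqrt n)$ for every single graph $H$. By Theorem \ref{thm-l2}, this is the quadratic case of the F\"uredi--K\"undgen conjecture. The examples of \cite{CZZ} show that a proof must use more about $H$ than the resulting bound on the densities of subgraphs.

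Our $\varepsilon$ is exponentially small in $t$ and depends on $\Delta$. The obstruction coming from \eqref{eq-del} only requires $\varepsilon=O(1/t)$. The exponential loss occurs in Claim \ref{cl-next}.

The fact that the second factor is a path was used for the half-turn symmetry in Lemma \ref{lem-aux}. For a tree with a vertex of large degree, the resampled copy may determine a vertex of the original one, and the second inequality in \eqref{eq-spread} can fail. This leaves the following common extension of Theorems \ref{thm-main} and \ref{thm-trees}.

\begin{problem}
Given $\Delta$ and a tree $T$, is there an $\varepsilon>0$ such that $spex(n,F\bx T)=O(\sqrt n)$ for every bipartite graph $F$ with maximum degree at most $\Delta$ and $\beta(F)\le\varepsilon$?
\end{problem}

\end{document}
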